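# The connectivity threshold of chaotic logistic maps in networks with random delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random delays on the links of a network of chaotic logistic maps can stabilize the fixed point of the map. Simulations of small-world networks have suggested that this requires a minimum number of neighbors that depends neither on the size $N$ nor on the delay distribution. We prove that the number of neighbors needed for linear stability in these networks grows as $\sqrt{\ln N}$. On the nearest-neighbor ring the transition is sharp. It occurs at $(1+o(1))\sqrt{(\ln N)/I}$ neighbors, where $I$ is the least relative entropy of a destabilizing pattern of delays, and $I$ depends on the delay distribution. When the equation averaged over the delays is stable with a fixed margin, no topology needs a minimum degree of larger order, and scale-free, random regular and star networks need only a bounded one.

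**PACS.** 05.45.Xt, 05.45.Ra, 89.75.Hc

## 1 Introduction

Signals in neural, ecological and technological networks take a finite time to travel, and this time differs from link to link. Coupled maps are a convenient setting in which to study the consequences. With equal delays, chaotic maps can synchronize on a time-dependent orbit [1]. With sufficiently dispersed delays they settle on a fixed point that is unstable for the isolated map, and the onset of this regime is controlled mainly by the number of neighbors [2,3].

Ponce, Masoller and Martí [4] examined how many neighbors are needed. In simulations of small-world networks with 200, 400 and 800 nodes they found a threshold of about ten, apparently independent of the size and of the delay distribution. They left its dependence on the topology open.

Exact stability conditions are known for equal delays [5]. For random delays there is the statistical analysis of [2], a necessary condition due to Gong et al. [6], and a numerical study of the transition [7]. To our knowledge, the dependence of the threshold on $N$ has not been established.

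Disordered systems suggest that rare regions should matter. They produce spectral tails [8], which can make the stability of sparse systems depend on their size [9,10]. The scale $\sqrt{\ln N}$ is also familiar from norms of random matrices [11,12]. Norm estimates can give sufficient conditions for stability. They cannot prove instability here, because the linearized problem is not normal and the surroundings of an unstable region may stabilize it.

Here we determine the threshold for linear stability of the steady state. We find its order of growth on small-world networks and its exact asymptotics on rings, and we show that both the topology and the delay distribution affect it. Section 2 describes the model, Sec. 3 contains the theorems and their proofs, and Sec. 4 gives the conclusions.

## 2 Model

The network is that of [4]:
$$x_i(t+1)=(1-\epsilon)f[x_i(t)]+\frac{\epsilon}{b_i}\sum_{j=1}^N\eta_{ij}f[x_j(t-\tau_{ij})].\tag{1}$$
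Here $f(x)=ax(1-x)$ with $3<a\le4$, the matrix $\eta$ is a symmetric adjacency matrix with zero diagonal, and $b_i=\sum_j\eta_{ij}$. The steady state is $x_i=x_0=1-1/a$. Put
$$\mu=-f'(x_0)=a-2,\qquad \alpha=\mu(1-\epsilon),\qquad \beta=\mu\epsilon,\qquad \gamma=\frac{\beta}{1-\alpha}.$$
We assume $0\le\alpha<1$, so that $\gamma>1$. For $a=4$ this means $1/2<\epsilon\le1$.

Positive constants $c,C$ may change from line to line, but do not depend on $N$ or on the degrees. "Whp" means with probability tending to one as $N\to\infty$.

### 2.1 Distribution of delays

The delays of the directed links $(i,j)$ are independent and constant in time. Their common law $p$ satisfies $p_k>0$ for all integers $k\ge0$. The main example is the law of [4]: a Gaussian of center $\tau_0$ and width $\sigma$, rounded to an integer and conditioned to be nonnegative.

A *profile* $q$ assigns a law $q_{ij}$ to each directed link. Its *cost* is $S(q)=\sum_{ij}\eta_{ij}D(q_{ij}\|p)$, where $D$ is the relative entropy.

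### 2.2 Network connectivity and topology

Write $b=\min_i b_i$ and $P_{ij}=\eta_{ij}/b_i$. The matrix $P$ is a self-adjoint contraction for the norm $\|v\|^2=\sum_i b_i|v_i|^2$. For a set $W$ of nodes, let $\operatorname{vol}W=\sum_{i\in W}b_i$, and let $\lambda(W)$ be the norm of the principal submatrix $P_W$. We use five topologies.

(i) NN is the ring in which each node is linked to $K$ neighbors on each side.

(ii) SW is the Newman–Watts network [13], obtained by adding to the ring each possible link independently with probability $2K\phi/N$. The shortcut density $\phi\ge0$ is fixed, so the mean degree is about $2K(1+\phi)$.

(iii) SF is the Barabási–Albert network [14]. It starts from a complete graph on $b+1$ nodes. Each new node draws earlier nodes with probability proportional to their degree until it has $b$ distinct neighbors.

(iv) RR is the uniformly random $b$-regular graph.

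(v) KA is the star network with $b$ hubs linked to all other nodes, and no further links.

The eigenvalues of $P$ on the ring are $\psi(2\pi j/N)$, where
$$\psi(\omega)=\frac1K\sum_{l=1}^K\cos l\omega=\frac1{2K}\left[\frac{\sin(K+\frac12)\omega}{\sin(\omega/2)}-1\right].\tag{2}$$
As $K\to\infty$, $\min\psi\to-\ell_*$, where $\ell_*=-\min_x(\sin x)/x\approx0.217$.

### 2.3 Stability indicators

For $|w|\le1$, a perturbation $w^{-t}v_i$ solves the linearization of (1) if and only if $v=H(w)v$, where
$$H_{ij}(w)=P_{ij}h_{\tau_{ij}}(w),\qquad h_k(w)=-\frac{\beta w^{k+1}}{1+\alpha w},\qquad |h_k|\le\gamma .$$
Let $\chi(w)=\det[1-H(w)]$. The steady state is *stable* if $\chi$ has no zero with $|w|\le1$, and it then attracts nearby orbits exponentially. It is *unstable* if $\chi$ has a zero with $|w|<1$.

For a law $q$ put $g_q=\sum_kq_kh_k$, and let $g=g_p$. For a profile put $(H_q)_{ij}=P_{ij}g_{q_{ij}}$. Pinsker's inequality gives
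$$|g_q(w)-g(w)|^2\le2|h_0(w)|^2D(q\|p).\tag{3}$$

Averaging over the delays replaces $H$ by $gP$. For $0<\ell\le1$, the averaged equation is stable on all networks with spectrum in $[-\ell,1]$ if
$$\Delta:=\min_{|w|\le1,\ -\ell\le\lambda\le1}|1-\lambda g(w)|>0.\tag{M$_\ell$}$$
This condition is open in $\ell$. When it holds, we define
$$\Gamma=\max_{|w|\le1,\ -\ell\le\lambda\le1}\frac{|h_0(w)|}{|1-\lambda g(w)|}.$$

The condition holds in the cases of interest. Let $p$ be unimodal, with $p_*=\max p_k$ and $\hat p(w)=\sum p_kw^k$. Summation by parts gives $|(1-w)\hat p(w)|\le2p_*$. On the unit circle, with $d=|1-w|$, we therefore have
$$|g|\le\frac{\beta\min(1,2p_*/d)}{\sqrt{(1+\alpha)^2-\alpha d^2}}.$$
The right side is largest at $d=2p_*$ or at $d=2$. Hence (M$_1$) holds if $\beta p_*<1-\alpha$ and $\beta^2+4\alpha p_*^2<(1+\alpha)^2$. For the values $a=4$, $\tau_0=5$, $\sigma=2$ of [4] we have $p_*<1/5$, which covers $0.63\le\epsilon\le0.74$.

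For the Gaussian law with $\tau_0$ fixed and $\sigma\to\infty$, the same summation gives $g=-\beta\hat p/(1+\alpha)+o(1)$ uniformly. Also $\operatorname{Re}\hat p\ge-o(1)$, because $\frac12+\sum_{k\ge1}e^{-k^2/2\sigma^2}\cos k\omega$ is a positive theta function. Thus (M$_\ell$) holds for large $\sigma$ whenever $\ell<(1+\alpha)/\beta$. This includes $\ell=\ell_*$ at every admissible coupling, in particular at $\epsilon=1$.

## 3 Results

### 3.1 Sufficient connectivity for an arbitrary topology

**Theorem 1.** *Assume* (M$_\ell$) *and fix $\delta>0$. On any sequence of networks with spectrum in $[-\ell,1]$ and $b\ge(1+\delta)\Gamma\sqrt{2\ln N}$, the steady state is whp stable.*

We first localize an eigenvector. The use of level sets and connected sets follows the approach of Bilu and Linial [15].

**Lemma 1.** *For each $\delta\in(0,1)$ there is $\kappa>0$, depending only on $\delta$ and $\gamma$, with the following property. If $|H_{ij}|\le\gamma P_{ij}$ and $Hu=u\ne0$, then there are a connected set $W$ and a vector $v$ supported in $W$ such that*
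$$\max_i|v_i|\le1,\qquad\|v\|^2\ge\kappa\operatorname{vol}W,\qquad\|(1-H)v\|\le\delta\|v\|.\tag{4}$$

*Proof.* Let $u^s$ retain the entries of $u$ of modulus at most $s$. Put $m_i^2=(P|u|^2)_i$, so that $|u_i|\le\gamma m_i$ and $\|m\|=\|u\|$. We have $(1-H)u^s=-(1-H)(u-u^s)$ and $|u_j-u^s_j|\le|u_j|^2/s$. Hence
$$|((1-H)u^s)_i|\le2\gamma^2\min(s,m_i^2/s).$$
For $y^s=u^s-u^{se^{-\Lambda}}$ it follows that
$$\int_0^\infty\|(1-H)y^s\|^2\frac{ds}s\le16\gamma^4\|u\|^2,\qquad\int_0^\infty\|y^s\|^2\frac{ds}s=\Lambda\|u\|^2 .$$
Take $\Lambda=32\gamma^4/\delta^2$. Some nonzero $y=y^s/s$ then satisfies $\|(1-H)y\|^2\le\frac12\delta^2\|y\|^2$. On its support $U$ we have $e^{-\Lambda}\le|y_i|\le1$.

Let $\theta=\delta^2/(2\gamma^2)$, and enlarge $U$ by all nodes with $(P1_U)_i>\theta$. For some connected component $W$ of the enlarged set, $v=1_Wy$ is nonzero and
$$\|1_W(1-H)v\|^2=\|1_W(1-H)y\|^2\le\tfrac12\delta^2\|v\|^2 .$$
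On the other components $Hv=0$. Outside the enlarged set, Cauchy–Schwarz gives $|(Hv)_i|^2\le\gamma^2\theta(P|v|^2)_i$, which contributes at most $\frac12\delta^2\|v\|^2$. Finally, $\operatorname{vol}(W\setminus U)\le\operatorname{vol}(W\cap U)/\theta$. So we may take $\kappa=e^{-2\Lambda}/(1+1/\theta)$. ∎

Let $V_*$ be the least volume of a set with $\lambda(W)\ge1/(2\gamma)$. Since $\lambda(W)\le|W|/b$, we have $V_*\ge b^2/(2\gamma)$. Let $J_\delta$ be the infimum of $S(q)$ over the profiles such that $\|(1-H_q(w))v\|\le2\delta\|v\|$ for some $|w|\le1$ and some $v\ne0$.

**Lemma 2.** *Assume* (M$_\ell$)*, and fix $0<\delta\le\Delta/4$ and $A>0$. There are $c>0$ and $b_0$ such that every network with spectrum in $[-\ell,1]$ and $b\ge b_0$ satisfies*
$$\mathbb P(\text{not stable})\le Ne^{-AV_*}+Ne^{-(1-\delta)\max(cV_*,\,J_\delta)}.\tag{5}$$

*Proof.* Put $c=\kappa\Delta^2/(16\gamma^2)$ and $\theta=c\delta/2$. Fix a connected set $W$ of volume $V$, and let $\mathcal E_W$ be the event that (4) holds for some $w$ and $v$. On this event $(1-\delta)\|v\|\le\gamma\lambda(W)\|v\|$, so only sets with $V\ge V_*$ matter.

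We reduce to finitely many pairs $(w,v)$. The vector $Hv$ involves only $V$ delays. Given $\delta'>0$, choose $k_0$ with $2\,\mathbb P(\tau>k_0)^{\delta'}\le e^{-A-\theta}$. Outside an event of probability $e^{-(A+\theta)V}$, at most $\delta'V$ of these delays exceed $k_0$. If $|h_k(w)-h_k(w')|^2\le\delta'$ for all $k\le k_0$, then
$$\|(H(w)-H(w'))v\|^2\le(1+4\gamma^2)\delta'V.$$
For small $\delta'$ we can therefore round $w$ and the entries of $v$ to fixed finite grids in the unit disc. One of at most $C^{|W|+1}$ pairs then satisfies $\|v\|^2\ge\kappa V/2$ and
$$\|(1-H(w))v\|\le2\delta\|v\|.\tag{6}$$

Fix such a pair. Following Csiszár [16], let $q_{ij}$ be the law of $\tau_{ij}$ conditioned on (6). Relative entropy with respect to a product measure is superadditive, so (6) has probability at most $e^{-S(q)}$. By convexity $H_q$ also satisfies (6), and thus $S(q)\ge J_\delta$. Moreover, (3) and Cauchy–Schwarz give
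$$\|(H_q-gP)v\|^2\le2|h_0(w)|^2S(q)\min\Big(\max_i|v_i|^2,\ \|v\|^2/b^2\Big).\tag{7}$$
The left side is at least $\Delta^2\|v\|^2/4$, so $S(q)\ge cV$ as well.

For large $b$ we have $C^{|W|+1}\le e^{\theta V}$. Hence $\mathbb P(\mathcal E_W)$ is at most $e^{-\theta V}/N$ times the right side of (5).

It remains to sum $e^{-\theta\operatorname{vol}W}$ over connected sets. Let $Z_n$ be the corresponding sum over subtrees of depth less than $n$ with a given root, maximized over the root. Then $Z_0=0$ and $Z_{n+1}\le\max_ie^{-\theta b_i}(1+Z_n)^{b_i}$. Once $e^{-\theta b/2}\le\theta/2$, induction gives $Z_n\le\theta/2\le1$. The sum over all connected sets is therefore at most $N$. ∎

*Proof of Theorem 1.* For any $\delta'\le\Delta/4$, the second bound in (7) yields $J_{\delta'}\ge(1-2\delta'/\Delta)^2b^2/(2\Gamma^2)$. Apply (5) with $\delta'$ small and $A$ large. ∎

### 3.2 Connectivity threshold of small-world networks

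**Theorem 2.** *For every $\phi\ge0$ there is $c_0>0$ such that the steady state on SW is whp unstable if $4\le2K\le c_0\sqrt{\ln N}$. Under* (M$_{\ell_*}$)*, it is whp stable if $2K\ge(1+\delta)\Gamma\sqrt{2\ln N}$ and $K=o(N)$, for any fixed $\delta>0$.*

To prove instability we use the coefficient $F_t$ of $w^t$ in $-\ln\chi(w)$, which is real. Recall Carathéodory's inequality: if $\varphi$ is analytic and zero-free in $|w|<r$, with $\varphi(0)=1$ and $|\varphi|\le M$, then the $t$-th coefficient of $\ln\varphi$ has modulus at most $2r^{-t}\ln M$. Since $|\chi|\le(1+\gamma)^N$, a network that is not unstable satisfies
$$|F_t|\le A_N:=2N\ln(1+\gamma)\quad\text{for all }t.\tag{8}$$
The next lemma, a variant of the Littlewood–Offord argument [17], shows when (8) is improbable.

**Lemma 3.** *Take $n$ disjoint sets of directed links. On each set take a random pair of delay assignments, independent of $\tau$, each having density at most $M$ relative to the product law. Overwriting $\tau$ on that set gives configurations $\tau^+$ and $\tau^-$. Suppose that, for each set, $F_t(\tau^+)-F_t(\tau^-)>N^2$ with probability at least $1-\theta$. Then, for large $N$, the steady state is unstable with probability at least $1-\theta-\sqrt{M/n}$.*

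*Proof.* Choose the set uniformly at random. The density of $\tau^\pm$ relative to $\tau$ is an average of $n$ independent variables of mean one and variance at most $M$. The total variation distance between the two laws is thus at most $\frac12\sqrt{M/n}$. Hence
$$\mathbb P(|F_t|\le A_N)\le\mathbb P(F_t(\tau^+)\le A_N)-\mathbb P(F_t(\tau^-)<-A_N)+\sqrt{M/n}.$$
When $2A_N<N^2$, the difference of probabilities on the right is at most $\theta$. ∎

*Proof of Theorem 2.* Here we write $b=2K$, which is a lower bound for all degrees. Let $L=\lfloor c_1\ln N/b^2\rfloor$, where $c_1$ is fixed in Step 1. By choosing $c_0$ small afterwards, we can make $L$ exceed any required constant.

*Step 1: the two assignments.* Let $r=2/(1+\mu)\in(1/\mu,1)$, and fix $k$ with $r^k\le1/50$. Cut the ring into segments of $3LK$ nodes. A segment meets no shortcut with probability at least $e^{-3\phi Lb^2}$. For two segments, the joint probability is $1+o(1)$ times the product. If $c_1$ is small, Chebyshev's inequality therefore gives whp at least $N^{1/2}$ such segments. Fix a graph with this property.

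In one such segment, let $W$ be the middle third and $B$ the rest. The assignment $+$ sets $\tau_{ij}=0$ for $i\in W$ and $\tau_{ij}=k$ for $i\in B$. The assignment $-$ sets $\tau_{ij}=k$ for all $i\in W\cup B$. For small $c_1$ their densities are at most $\min(p_0,p_k)^{-3Lb^2/2}\le N^{1/4}$.

*Step 2: the spectrum of $P_W$.* Let $\vartheta=1-\psi(\pi/(LK))$, which is of order $L^{-2}$ uniformly in $K$. The largest eigenvalue $\lambda_1$ of $P_W$ and its other eigenvalues satisfy
$$\lambda_1\ge1-\vartheta,\qquad|\lambda_j|\le1-3\vartheta\quad(j\ge2).\tag{9}$$
Indeed, with $\omega=\pi/(LK+1)$, the positive vector $u_i=\sin\omega i$ obeys $P_Wu\ge\psi(\omega)u$, which gives the first bound.

For the second, $P_W$ is a principal submatrix for the ring of $(L+1)K$ nodes. By (2), $\psi$ decreases on $[0,\pi/K]$ and lies in $[-\frac34,\frac12]$ on $[\pi/K,\pi]$ when $K\ge2$. Also $1-\psi(2\pi/((L+1)K))=(4+O(1/L))\vartheta$. Interlacing completes (9).

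Define $r_1<r_2<r$ by $1/r_1=\mu-\frac32\beta\vartheta$ and $1/r_2=\mu-2\beta\vartheta$. For $|w|\le r_2$ we have $|h_j(w)|\le\rho r^j$, where $\rho=1/(1-2\vartheta)$.

*Step 3: the rest of the network.* Eliminate all nodes outside $W$ by a Schur complement, expanded near $w=0$ as a sum over excursions from $W$. Excursions that stay in $B$ contribute
$$\Sigma=P_{WB}\,h_k(1-h_kP_B)^{-1}P_{BW}.$$
Let $E$ be the analogous sum over excursions that leave $W\cup B$ and take at most $t$ steps between nodes outside $W$. Every step carries a factor $w$, so
$$\frac{\chi^+}{\chi^-}=\frac{\Phi^+}{\Phi^-}+O(w^{t+1}),\qquad\Phi^\pm=\det[1-h^\pm(P_W+\Sigma+E)],\tag{10}$$
with $h^+=h_0$ and $h^-=h_k$.

The matrix $E$ is supported on a $b\times b$ block, and its first and last steps each carry a factor $1/b$. Hence, on $|w|\le r_2$,
$$\|E\|\le\sum_{s\le t}\rho^s\,\mathsf E\Big[\prod_{n=1}^s r^{\tau_{X_{n-1}X_n}};\ X_0,\dots,X_s\text{ avoids }W\text{ and leaves }B\Big].\tag{11}$$
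Here $\mathsf E$ averages over a simple random walk $X$, started uniformly on the $b$ nodes of $B$ adjacent to $W$. Let $R$ be the number of distinct directed links that the walk uses. Every path counted in (11) has $R\ge L$.

As in trapping problems [18], we need a lower-tail estimate for $R$. While at most $b^2/16$ links have been used, at most $b/4$ nodes have more than $b/4$ used outgoing links. The next two steps then find a new link with probability at least $9/16$. Consequently
$$\mathsf E z^R\le z^{b^2/16}+[(1+z)/2]^{\lfloor s/2\rfloor}\qquad(0<z<1).\tag{12}$$

Let $\kappa_0=\max(r^k,\hat p(r))<1$. Call a node $i\notin W$ exceptional if $\sum_jP_{ij}r^{\tau_{ij}}>(1+\kappa_0)/2$. By Hoeffding's inequality this has probability at most $e^{-cb}$. Paths that never depart from an exceptional node contribute to (11) at most
$$\sum_{s\ge L}[\rho(1+\kappa_0)/2]^s\le\vartheta/48.$$

For a fixed path, consider the product in (11) on the event that the path departs from an exceptional node. By Cauchy–Schwarz its expectation over the delays is at most $(\kappa_0^Rse^{-cb})^{1/2}$. Use $\kappa_0^{R/2}\le\kappa_0^{L/4}\kappa_0^{R/4}$ and (12). For some $c_2>0$, the expected remaining contribution is at most
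$$Ce^{-c_2(L+b)}\sum_{s\le t}se^{3\vartheta s}\big(e^{-c_2s}+e^{-c_2b^2}\big).$$
Take $t$ to be the largest even integer not exceeding $c_2(L+b^2)/(8\vartheta)$. The last expression is then at most $CL^4e^{-c_2(L+b)/2}$, which is $o(\vartheta)$ because $L+b\to\infty$. By Markov's inequality, whp $\|E\|\le\vartheta/24$ throughout $|w|\le r_2$.

*Step 4: a real zero.* On the circles $|w|=r_1$ and $|w|=r_2$, the number $z=1/h_0(w)$ satisfies $\operatorname{Re}z\le1-\frac32\vartheta$ and $|z|\ge1-2\vartheta$. With $Q=(1-P_W^2+\vartheta)^{1/2}$, (9) gives
$$\|Q(z-P_W)^{-1}Q\|\le7.$$
Since $P$ is a contraction, $P_{WB}P_{BW}\le1-P_W^2$. Together with $|h_k|\le1/25$, this gives
$$\|Q^{-1}(\Sigma+E)Q^{-1}\|\le1/12.$$
Thus $z-P_W-\theta(\Sigma+E)$ is invertible on both circles for all $\theta\in[0,1]$. Inside each circle, $\Phi^+$ has as many zeros as $\det(1-h_0P_W)$, namely one. This zero $w_0$ is real, because $\Phi^+$ has real coefficients, and $|w_0|<r_1$.

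The functions $\Phi^-$ and $\Phi^+/(1-w/w_0)$ are zero-free and bounded by $e^{CLK}$ on $|w|\le r_2$. By (10) and Carathéodory's inequality,
$$F_t(\tau^+)-F_t(\tau^-)=w_0^{-t}/t+O(LKr_2^{-t}).$$
The first term is positive because $t$ is even. It dominates the second, because $(r_2/r_1)^t\ge e^{c(L+b^2)}\ge e^{c\sqrt{\ln N}}$ while $tLK$ is at most a power of $\ln N$. Finally $t\ge cL\ln N$, so $r_1^{-t}\ge N^3$ when $L$ is large. Lemma 3 now proves instability.

*Step 5: stability.* By Theorem 1 it suffices to show that the spectrum of SW lies whp above $-\ell_*-o(1)$. For $\phi=0$ this follows from (2). Otherwise let $G$ be the adjacency matrix of the Erdős–Rényi graph of shortcuts, with degrees $d_i$, and let $\mathsf D=\operatorname{diag}(d_i+2K)$. Theorem 1.2 of [19], with regularization parameter $2K\to\infty$, gives
$$\big\|\mathsf D^{-1/2}\big(G+\tfrac{2K}N\mathbf 1\mathbf 1^T\big)\mathsf D^{-1/2}-\tfrac1N\mathbf 1\mathbf 1^T\big\|\to0$$
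in probability, in the Euclidean operator norm. The vector $(2K/N)^{1/2}\mathsf D^{-1/2}\mathbf 1$ is whp within $o(1)$ of $\mathbf 1/\sqrt{N(1+\phi)}$. Hence $G\ge-o(1)\mathsf D$. The adjacency matrix of the ring is at least $-(\ell_*+o(1))\mathsf D$. Shortcuts that duplicate ring links number whp $o(K)$ at every node, so they do not affect the bound. ∎

### 3.3 Exact threshold of the ring

In this subsection we assume (M$_{\ell_*}$). The threshold is given by an entropy problem of the kind that arises for dense random graphs [20].

Let $\Omega=\mathbb R\times[0,1]$ with Lebesgue measure. The first coordinate is position in units of $b=2K$. The second is a label that lets nearby nodes behave differently. Write $x\sim y$ if $|x_1-y_1|\le\frac12$. A continuum profile is a measurable family of laws $q(x,y)$, equal to $p$ when $x\not\sim y$. Define
$$S(q)=\iint D(q(x,y)\|p)\,dx\,dy,\qquad T_q(w)v(x)=\int_{y\sim x}g_{q(x,y)}(w)\,v(y)\,dy,$$
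and
$$I=\inf\{S(q):\ T_q(w)\text{ has eigenvalue }1\text{ in }L^2(\Omega)\text{ for some }|w|\le1\}.\tag{13}$$

**Theorem 3.** *We have $1/(2\Gamma^2)\le I<\infty$. For every $\delta>0$, the steady state on NN is*

* *whp stable if $2K\ge(1+\delta)\sqrt{(\ln N)/I}$;*
* *whp unstable if $4\le2K\le(1-\delta)\sqrt{(\ln N)/I}$.*

Let $\mathcal P$ be the operator with kernel $1_{x\sim y}$. By Fourier transformation its spectrum is $[-\ell_*,1]$. By (3), $T_q-g\mathcal P$ has Hilbert–Schmidt norm at most $|h_0|\sqrt{2S(q)}$. This proves the lower bound on $I$. It also shows that, at finite cost, $1-T_q(w)$ is Fredholm of index zero. Dominated convergence shows that it is norm-continuous on $|w|\le1$.

**Lemma 4.** *Along any sequence of rings with $K\to\infty$, $N/K\to\infty$ and $\delta\to0$, we have $\liminf J_\delta/b^2\ge I$.*

*Proof.* Take a subsequence of triples $(q,w,v)$ as in the definition of $J_\delta$, with $S(q)/b^2\to I'<\infty$, $w\to w_0$ and $\|v\|=b$. Replace $v$ by $H_qv$. Then $|v_i|\le\gamma$, $\|v\|=b+o(b)$ and $\|(1-H_q)v\|=o(b)$. By Cauchy–Schwarz,
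$$(\Delta^2-o(1))b^2\le\|(H_q-gP)v\|^2\le2\gamma^2S(q)\max_i(P|v|^2)_i .$$
After a rotation of the ring we may thus assume $(P|v|^2)_0\ge c$.

Put $z_i=(i/b,v_i)$ for $-N/2<i\le N/2$, and consider the measures
$$b^{-1}\sum_i\delta_{z_i},\qquad b^{-2}\sum_{ij}\eta_{ij}\,\delta_{z_i}\otimes\delta_{z_j}\otimes q_{ij}.$$
The entropy bound gives local tightness in the delay variable. Along a further subsequence the measures therefore converge, weakly on bounded ranges of position, to limits $\nu$ and $\Pi$. The position marginal of $\nu$ is Lebesgue measure, so the boundary of the strip $|x_1-y_1|\le\frac12$ is null. Hence $\Pi=\nu(dz)\nu(dz')\,q(z,z')$ on that strip, for some family of laws $q(z,z')$. By lower semicontinuity of relative entropy, its cost is at most $I'$.

Write $z=(x_1,\zeta)$. The function $\zeta$ satisfies $c\le\int|\zeta|^2d\nu\le1$. Testing the approximate eigenvalue equation against compactly supported continuous functions of $z_i$ gives
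$$\zeta=\int_{|x_1-x_1'|\le1/2}g_{q(z,z')}(w_0)\,\zeta'\,\nu(dz')\qquad\nu\text{-a.e.}$$
Finally, $\nu$ is the image of Lebesgue measure on $\Omega$ under a measurable map preserving position. Pulling back gives a profile admissible in (13), so $I\le I'$. ∎

The next lemma excludes a gap between marginal and unstable profiles.

**Lemma 5.** *The infimum (13) is unchanged if $|w|<1$ is required.*

*Proof.* Let $S(q)<\infty$ and $T_q(w_0)v=v\ne0$ with $|w_0|=1$. Since $T_q(1)=g(1)\mathcal P$, we have $w_0\ne1$. If $w_0=-1$, take $v$, $w$ and all scalars below to be real.

In either case zero is interior to the convex hull of the numbers $h_k(w_0)$. So there are $k_1$ and $\rho_0>0$ such that, for $w$ near $w_0$, every scalar of modulus at most $\rho_0$ equals $g_{\tilde q}(w)$ for some law $\tilde q$ on $\{0,\dots,k_1\}$. We will remove some probability mass from $q$, move $w$ inside the disc, and refill with such laws.

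*Removing mass.* We first find a set $U_0$ of small positive measure and sub-probability laws $q^0\le q$ with three properties. They differ from $q$ only for $x\in U_0$. They still satisfy $T_{q^0}(w_0)v=v$. Their missing mass $s(x,y)$ obeys
$$\int s(x,y)|v(y)|\,dy\ge\theta>0\qquad(x\in U_0).$$
If $v$ vanishes on a set of positive measure, then $\{v=0,\ \mathcal P|v|>0\}$ has positive measure. We choose $U_0$ in this set and remove all the mass for $x\in U_0$. If $v\ne0$ a.e., finite cost gives a set of adjacent pairs of positive measure on which $q_k\ge p_k/2$ for all $k\le k_1$. On such pairs with $x\in U_0$ we subtract a small multiple of a law with $g_{\tilde q}(w_0)=0$. In both cases $U_0$ may be shrunk freely.

Choose $R$ so that $\Omega_R=[-R,R]\times[0,1]$ contains $U_0$ and the compression of $1-T_q(w_0)$ to its complement is invertible. This is possible because every compression of $1-g\mathcal P$ has an inverse of norm at most $1/\Delta$, and $T_q-g\mathcal P$ is Hilbert–Schmidt.

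Extend $U_0$ to a chain of disjoint sets $U_0,\dots,U_n\subset\Omega_R$, of positive but arbitrarily small measure. We require that every point of $U_l$ be adjacent to all of $U_{l-1}$, and that every point of $\Omega_R$ be adjacent to all of some $U_l$. Put
$$\theta_0=\rho_0\theta/2,\qquad\theta_l=\rho_0\theta_{l-1}|U_{l-1}|/2 .$$
Obtain $v'$ from $v$ by increasing its modulus by $\theta_l$ on $U_l$, keeping its phase where $v\neq0$. For $y\in\bigcup U_l$, multiply $q^0(x,y)$ by $|v(y)/v'(y)|$ and update $s$. Now $T_{q^0}(w_0)v'=v$.

Set $e=v'-v$ and $m(x)=\int s(x,y)|v'(y)|\,dy$. We have $m\ge\sum_l\theta_l\mathcal P1_{U_l}$, and $m\ge\theta$ on $U_0$. Therefore
$$(1-T_{q^0}(w_0))v'=e,\qquad|e|\le\rho_0m/2,\qquad\inf_{\Omega_R}m>0,\tag{14}$$
with $e$ supported in $\Omega_R$.

*Moving $w$.* The operator $1-T_{q^0}(w_0)$ is Fredholm, and its compression outside $\Omega_R$ is unchanged. So no nonzero null vector of its adjoint vanishes on $\Omega_R$. Its range therefore has a finite-dimensional complement $Y$ consisting of bounded functions supported in $\Omega_R$.

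The map $(u,e_1)\mapsto(1-T_{q^0}(w))u-e_1$ on $L^2\times Y$ is onto at $w_0$. It thus has uniformly bounded right inverses nearby. As $w\to w_0$ from inside the disc, we obtain solutions of
$$(1-T_{q^0}(w))v''=e''$$
with $v''\to v'$ in $L^2$, $e''\to e$ uniformly, and $e''$ supported in $\Omega_R$. Also $m''(x)=\int s(x,y)|v''(y)|\,dy$ tends to $m$ uniformly. By (14), eventually $|e''|\le\rho_0m''$.

*Refilling.* Set $q'=q^0+s\tilde q$, where
$$g_{\tilde q(x,y)}(w)=\frac{e''(x)}{m''(x)}\,\frac{\overline{v''(y)}}{|v''(y)|}$$
and $0/0=0$. Then $T_{q'}(w)v''=v''\ne0$. The profile has changed on a set of pairs of measure at most $2\sum|U_l|$. There $q'_k\le q_k$ for $k>k_1$, so $D(q'\|p)\le D(q\|p)+C$. The extra cost is thus arbitrarily small. ∎

*Proof of Theorem 3.* For $b$ of order $\sqrt{\ln N}$, stability follows from Lemmas 2 and 4. For larger $b$ it follows from Theorem 1. If $I$ were infinite, the same lemmas would give stability at every positive multiple of $\sqrt{\ln N}$, contradicting Theorem 2.

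For instability, Theorem 2 lets us assume $c_0\sqrt{\ln N}\le b\le(1-\delta)\sqrt{(\ln N)/I}$. Fix $I<I'<I/(1-\delta)^2$. Lemma 5 gives a profile with $S(q)<I'$ and an eigenvalue $1$ at some $|w_0|<1$. By the analytic Fredholm theorem, $1-T_q$ is invertible on a small circle $\mathcal C$ around $w_0$. Fix $r<r'<1$ with $\mathcal C\subset\{|w|\le r\}$, and put $t=\lceil5\ln N/\ln(r'/r)\rceil$.

*Discretizing the profile.* Let $n=\lfloor\sqrt b\rfloor$. To the integer $i=ln+j$, with $0\le j<n$, associate the cell
$$[ln/b,(l+1)n/b)\times[j/n,(j+1)/n),$$
which has measure $1/b$. Matrices on $\mathbb Z$ then act on step functions in $L^2(\Omega)$, and as zero on their orthogonal complement.

Let $W=\{|i|\le b^{3/2}\}$. For links with $i\in W$, let $q_{ij}$ be the average of $q$ over the corresponding pair of cells. Elsewhere let $q_{ij}=p$. By convexity the discrete cost is at most $b^2S(q)$. The Schur test gives $P\to\mathcal P$ in norm, and cell averaging gives $H_q-gP\to T_q-g\mathcal P$ in Hilbert–Schmidt norm. Thus $H_q\to T_q$. By Cauchy's estimates the convergence is locally uniform in $|w|<1$.

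*Planting the profile.* Let $Z$ consist of $W$ and $tK$ further nodes on each side. For $i\in Z$ draw the delays $\tau^-_{ij}$ from $p$. Obtain $\tau^+$ by redrawing those with $i\in W$ independently from $q_{ij}$. Let $H^\pm$ be the resulting matrices on $\mathbb Z$, with the rows of $gP$ outside $Z$.

We use the following case of the matrix Bernstein inequality [21]. Consider a $d\times d$ matrix with independent centered entries of size $O(1/b)$, at most $b$ of them nonzero in each row and column. Its norm exceeds $\theta\le1$ with probability at most $2de^{-c\theta^2b}$. Since $|Z|$ is polynomial in $b$, whp
$$H^-=gP+o(1),\qquad H^+=T_q+o(1),$$
again locally uniformly in $|w|<1$.

It follows that $(1-H^-)^{-1}$ is bounded on a neighborhood of $|w|\le r'$, and $(1-H^+)^{-1}$ is bounded on $\mathcal C$. The latter inverse must have a singularity inside $\mathcal C$. Otherwise the maximum principle would bound it at $w_0$, where $1-T_q$ has a null vector. Hence
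$$\Phi=\det[(1-H^+)(1-H^-)^{-1}]$$
has a zero inside $\mathcal C$. The rank of $H^+-H^-$ is at most $|W|=o(\ln N)$. Therefore $|\Phi|,|\Phi'|\le N^{o(1)}$ on $|w|\le r'$, and $|\Phi|\ge N^{-o(1)}$ on $\mathcal C$.

Near zero, $-\ln\Phi=\sum_{j\ge1}\operatorname{tr}[(H^+)^j-(H^-)^j]/j$. Closed paths of at most $t$ steps through $W$ stay in $Z$. For $s\le t$, the $s$-th coefficient of $-\ln\Phi$ is therefore $F_s(\tau^+)-F_s(\tau^-)$ for the actual ring, whatever the delays outside $Z$.

One of these $t$ coefficients must exceed $N^2$ in modulus. To see this, suppose not, and let $\Psi$ be the Taylor polynomial of $\ln\Phi$ of degree $t$. Then $\Phi'-\Psi'\Phi$ vanishes to order $t$ at zero and is bounded by $N^3$ on $|w|\le r'$. Schwarz's lemma gives
$$|\Phi'/\Phi-\Psi'|\le N^4(r/r')^t\to0\quad\text{on }\mathcal C,$$
which contradicts the argument principle.

*Returning to the law $p$.* Now redraw from $p$ instead of $q_{ij}$. The inequality $\mathbb Q(\mathcal E)\ln[1/\mathbb P(\mathcal E)]\le D(\mathbb Q\|\mathbb P)+\ln2$ shows that a coefficient of modulus above $N^2$ still occurs with probability at least $e^{-I'b^2}$. The pair $(\tau^-,\tau^+)$ is now exchangeable. So, for some $s\le t$,
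$$\mathbb P\big(F_s(\tau^+)-F_s(\tau^-)>N^2\big)\ge e^{-I'b^2}/(2t).$$
Condition the pair on this event. Lemma 3 applies with $\theta=0$, with $M=2te^{I'b^2}\le N^{1-c}$, and with $N^{1-o(1)}$ disjoint translates of $Z$. ∎

### 3.4 Influence of the distribution of delays

The constant $I$ has explicit bounds. Let $p_e$ be the probability of an even delay, and let $d(x\|y)=x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}$. If $\gamma\ge2$, as is always the case for $a=4$, then
$$\frac1{2\Gamma^2}\le I\le\frac14\,d\Big(\frac12+\frac1\gamma\,\Big\|\,p_e\Big).\tag{15}$$

For the upper bound, modify $p$ on the square $x_1,y_1\in[0,\frac12]$ by rescaling its even and odd parts, so that even delays have probability $\frac12+\frac1\gamma$. This profile has the stated cost. The operator $T_q(-1)$ has kernel $2$ on the square, so its Rayleigh quotient on $1_{\{0\le x_1\le1/2\}}$ is $1$. The operators $T_q(-r)$ are self-adjoint and vanish at $r=0$. The top of their spectrum therefore equals $1$ for some $r\le1$, and it is an eigenvalue by the Fredholm property.

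For example, take $a=4$ and $\epsilon=0.6$, so that $\gamma=6$, and let $\sigma\to\infty$ in the Gaussian law. By Sec. 2.3, $g\to0$ away from $w=1$, while $|h_0(1)|=2/3$. Thus $\Gamma\to6$ and $p_e\to1/2$. For large $\sigma$, (15) gives
$$8.40<I^{-1/2}<8.49 .$$

Now reweight $p_k$ by $1+(-1)^k/7$. This leaves the mean and the width asymptotically unchanged. It also preserves (M$_1$), since $|g|\le6/7+o(1)$. However, $p_e\to4/7$, and (15) gives $I^{-1/2}>14$. Two distributions with asymptotically equal means and widths thus have thresholds that differ by more than 60%.

### 3.5 Influence of the topology

**Theorem 4.** *Assume* (M$_\ell$)*. There is $b_1$, independent of $N$, with the following property. For every fixed $b\ge b_1$, on SF, RR and KA, the probability that the spectrum lies in $[-\ell,1]$ and the steady state is not stable tends to zero.*

The spectral condition is automatic when $\ell=1$. For RR it holds whp for any $\ell>0$ once $b$ is large, since by Friedman's theorem [22] the least eigenvalue of $P$ is whp at least $-2/\sqrt b$.

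*Proof.* By Lemma 2 it suffices to show that whp $V_*>C_0\ln N$, for a constant $C_0$ independent of $b$. In KA every set with $\lambda(W)>0$ contains a hub, so $V_*\ge N-1$.

For the other two networks, suppose that every nonempty $U\subset W$ spans fewer than $2|U|$ links. Then $W$ can be ordered so that each node has at most three later neighbors. Summing $2|v_iv_j|\le\sqrt{b/3}\,|v_i|^2+\sqrt{3/b}\,|v_j|^2$ over the links, with $j$ later than $i$, gives
$$\lambda(W)\le2\sqrt{3/b}<1/(2\gamma)$$
for large $b$. It remains to exclude sets $U$ of volume at most $C_0\ln N$ that span at least $2|U|$ links.

In SF, when $n$ nodes are present, each of them is chosen by the next node with conditional probability at least $1-(1-\frac1{2n})^b\ge b/(4n)$. For large $b$, Chernoff's bound shows that whp all the first $N^{0.9}$ nodes reach degree above $C_0\ln N$.

At later times, each of the $b$ successive choices selects a given node of degree at most $C_0\ln N$ with conditional probability at most $C_0\ln N/[b(N^{0.9}-b)]$. Hence any $l$ prescribed links among later nodes are present, with all their endpoints of such small degree, with probability at most $N^{-0.8l}$. In RR the configuration model gives the bound $C_bN^{-0.8l}$ for any $l=O(\ln N)$ prescribed links.

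In both cases the probability of an offending set is at most
$$o(1)+C_b\sum_{1\le n\le C_0\ln N}N^n\,n^{4n}\,N^{-1.6n}\to0.\qquad∎$$

## 4 Summary and Conclusion

We have determined how many neighbors are needed for random delays to stabilize the steady state of coupled logistic maps. On small-world networks no fixed number suffices as the size grows. When the averaged equation is stable, the threshold is of order $\sqrt{\ln N}$. On the ring it equals $(1+o(1))\sqrt{(\ln N)/I}$, with $I$ given by (13). The reason is that a destabilizing pattern of delays has probability roughly $e^{-Ib^2}$, and the ring offers about $N$ places for it.

The threshold depends on the delay distribution even at fixed mean and width. It also depends on the topology. For $a=4$, $\tau_0=5$, $\sigma=2$ and $\epsilon=0.7$, a large scale-free network with a sufficiently large fixed mean degree is whp stable, while a small-world network with the same mean degree is whp unstable. The growth with $N$ is compatible with the simulations of [4], since $\sqrt{\ln N}$ increases by only about 12% between $N=200$ and $N=800$.

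Our results are asymptotic in $N$ and concern linear stability. They do not describe the basin of the steady state, or approximate synchronization in the presence of a few oscillating regions. For positive shortcut density we have found the order of the threshold, and its exact constant remains open.
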